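\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{application}[theorem]{Application}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\He}{{\rm He}}

\begin{document}
\small

\title{\bf Brascamp--Lieb inequality and the dual Bollob\'{a}s--Thomason inequality for maximal sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We prove that if $n$ is large enough, $K$ is a convex body in $\R^n$ and $u_1,\ldots,u_r$ are unit vectors with $I_n=\sum_{i=1}^rc_iu_i\otimes u_i$, then
$$|K|^{n-1}\gr\frac{n!}{n^n}\,\frac{(n+1)^{(n-1)/2}}{n^{n/2}}\prod_{i=1}^r\max_{x\in\R^n}|K\cap(u_i^\perp+x)|^{c_i},$$
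with equality only for the regular simplex. Equivalently, $K$ has a linear image with the volume of a regular simplex and with no hyperplane section larger than a facet of that simplex. For every $n$, and for uniform covers by subspaces of any dimensions, we obtain the corresponding inequality up to a power of $\sqrt{e/2\pi}$. This factor is not needed for covers by faces of a regular simplex. Thus the sections in the dual Bollob\'as--Thomason inequality may be translated independently of each other.
\end{abstract}

\section{Introduction}

This article concerns the form that the dual Bollob\'as--Thomason inequality takes when the sections are not required to have a common point. Let $F_1,\ldots,F_r$ be subspaces of $\R^n$ of dimensions $1\ls d_i\ls n-1$, and let $P_i$ be the orthogonal projection onto $F_i$. They form an $s$-uniform cover of $\R^n$ with weights $c_1,\ldots,c_r>0$ if $sI_n=\sum_ic_iP_i$. Then $\sum_ic_id_i=sn$, and hence $\bar c:=\sum_ic_i>s$. Our starting point is \cite[Theorem~3.2]{L}, where $|\cdot|$ denotes volume in the appropriate dimension.

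\begin{theorem}[Liakopoulos]\label{th:L}
For every such cover and every convex body $K$ in $\R^n$ with $0\in{\rm int}(K)$,
\begin{equation}\label{eq:L}(n!\,|K|)^s\gr\prod_{i=1}^r\big(d_i!\,|K\cap F_i|\big)^{c_i}.\end{equation}
\end{theorem}

For coordinate subspaces this is the dual Bollob\'as--Thomason inequality, which contains Meyer's inequality \cite{Meyer}. If unit vectors $u_1,\ldots,u_r$ satisfy John's condition
\begin{equation}\label{eq:John}I_n=\sum_{i=1}^rc_iu_i\otimes u_i,\end{equation}
then the hyperplanes $u_i^\perp$ form an $(n-1)$-uniform cover, and \eqref{eq:L} becomes the inequality $|K|^{n-1}\gr\frac{n!}{n^n}\prod_i|K\cap u_i^\perp|^{c_i}$ of Li and Huang \cite{LH}. The equality cases of \eqref{eq:L} are studied in \cite{BKX,BFK}, and local versions in \cite{ABBC,AGM}.

If $K$ is not symmetric, its largest sections parallel to the $F_i$ need not meet, and then Theorem~\ref{th:L} does not apply to them. We write
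$$A_K(F)=\max_{x\in\R^n}|K\cap(F+x)|.$$
The closest earlier result on these quantities is due to Hao and Jog \cite{HJ}. For uniform covers it reads
\begin{equation}\label{eq:HJ}|K|^s\gr e^{-n(\bar c-s)}\prod_{i=1}^rA_K(F_i)^{c_i},\end{equation}
so under \eqref{eq:John} the constant is $e^{-n}$. Our main result gives the best constant for hyperplanes in all sufficiently high dimensions. The extremal body is now the simplex instead of the cross-polytope.

\begin{theorem}\label{th:main}
There is an absolute constant $n_0$ with the following property. If $n\gr n_0$, $K$ is a convex body in $\R^n$ and $u_1,\ldots,u_r$ are unit vectors satisfying \eqref{eq:John}, then
\begin{equation}\label{eq:main}
|K|^{n-1}\gr\frac{n!}{n^n}\,\frac{(n+1)^{(n-1)/2}}{n^{n/2}}\prod_{i=1}^rA_K(u_i^\perp)^{c_i}.
\end{equation}
Equality holds if and only if $K$ is a regular simplex and each $u_i$ is orthogonal to one of its facets.
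\end{theorem}

The constant in \eqref{eq:main} is asymptotic to $\sqrt{2\pi e}\,e^{-n}$. It equals $|\Delta_n|^{n-1}/|\Delta_{n-1}|^n$, where $\Delta_d$ is the regular $d$-dimensional simplex of edge length $\sqrt2$, so that $|\Delta_d|=\sqrt{d+1}/d!$. The inequality can also be stated as the existence of a position.

\begin{theorem}\label{th:position}
For $n\gr n_0$, every convex body in $\R^n$ has a linear image $K'$ such that $|K'|=|\Delta_n|$ and $|K'\cap E|\ls|\Delta_{n-1}|$ for every affine hyperplane $E$.
\end{theorem}

The next result holds for all $n$ and all covers.

\begin{theorem}\label{th:general}
Let $F_1,\ldots,F_r$ form an $s$-uniform cover of $\R^n$ with weights $c_i$, and let $K$ be a convex body in $\R^n$. Then
\begin{equation}\label{eq:general}
\left(\frac{|K|}{|\Delta_n|}\right)^s\gr\vartheta^{\,\bar c-s}\prod_{i=1}^r\left(\frac{A_K(F_i)}{|\Delta_{d_i}|}\right)^{c_i}
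\end{equation}
with $\vartheta=\sqrt{e/2\pi}=0.657\ldots$ If the $F_i$ are parallel to faces of a regular simplex, with the same dimensions as these faces, then \eqref{eq:general} holds with $\vartheta=1$, and that simplex gives equality. If the $F_i$ are coordinate subspaces, then \eqref{eq:L} holds with $A_K(F_i)$ in place of $|K\cap F_i|$.
\end{theorem}

It is natural to conjecture that \eqref{eq:general} always holds with $\vartheta=1$. We do not prove this: for general covers the factor above remains, and Theorem~\ref{th:main} settles the case of hyperplanes only for $n\gr n_0$, with a non-explicit $n_0$. For covers by lines the conjecture is equivalent to Makai's reverse isodiametric conjecture (see \cite{GS}). The latter was proved by Behrend \cite{Behrend} for $n=2$ and by Aliev \cite{Aliev} for $n=3$, and Zhang \cite{Zhang} has deduced it for all $n$ from the bound on isotropic constants in the preprint \cite{OpenAI}. We do not use these results.

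Our main tool is the entropy form of the geometric Brascamp--Lieb inequality, as in \cite{HJ}. For Theorem~\ref{th:main} we apply it both to $K$ and to a cone over $K$, following Ball's proof of the reverse isoperimetric inequality \cite{Ball}. If the maximal sections cut through the interior of $K$, or if their normals are unbalanced, the cone alone gives too weak a bound. We show that each of these defects causes a deficit in the Brascamp--Lieb inequality which is larger than the loss by a factor of order $n$. Stability estimates for the rank one inequality, with constants depending on $n$, were used by B\"or\"oczky and Hug \cite{BH}; here we need constants that do not depend on $n$.

Theorem~\ref{th:general} is proved in Section~\ref{sec:general}. Section~\ref{sec:deficit} contains the estimates for the deficit, and Section~\ref{sec:main} the proofs of Theorems~\ref{th:main} and~\ref{th:position}. The letter $C$ denotes positive absolute constants which may change from line to line. Standard facts about convex bodies and log-concave distributions can be found in \cite{AGA,BGVV}.

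\section{Brascamp--Lieb inequality and maximal sections}\label{sec:general}

We write $h(X)=-\int f\log f$ for the entropy of a random vector with density $f$, and $H_d=1+\frac12+\cdots+\frac1d$. The first part of Theorem~\ref{th:general} comes from the following sharpening of \eqref{eq:HJ}.

\begin{theorem}\label{th:harmonic}
For every $s$-uniform cover of $\R^n$ and every convex body $K$,
$$|K|^s\gr\prod_{i=1}^r\Big(e^{-d_i(H_n-H_{d_i})}A_K(F_i)\Big)^{c_i}.$$
\end{theorem}

We use the geometric Brascamp--Lieb inequality of Ball and Barthe \cite[Theorem~6]{Barthe} and its entropy form, for which see Carlen and Cordero-Erausquin \cite{CC}.

\begin{theorem}\label{th:BL}
Let $E_1,\ldots,E_r$ be subspaces of $\R^k$ with $I_k=\sum_ic_iP_{E_i}$, where $c_i>0$. For all integrable $f_i:E_i\to[0,\infty)$,
\begin{equation}\label{eq:BL}\int_{\R^k}\prod_if_i(P_{E_i}x)^{c_i}\,dx\ls\prod_i\Big(\int_{E_i}f_i\Big)^{c_i}.\end{equation}
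For every random vector $X$ in $\R^k$ with bounded density and finite second moment,
\begin{equation}\label{eq:EBL}h(X)\ls\sum_ic_i\,h(P_{E_i}X).\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:harmonic}]
Let $X$ be uniform on $K$. We have $\sum_ic_iP_{F_i^\perp}=(\bar c-s)I_n$ and $h(P_{F_i^\perp}X)=\log|K|-\E\log|K\cap(F_i+X)|$. So \eqref{eq:EBL} gives
$$s\log|K|\gr\sum_ic_i\,\E\log|K\cap(F_i+X)|.$$
Fix $F=F_i$, and put $d=d_i$ and $m=n-d$. By Brunn's principle, $q(y)=(|K\cap(F+y)|/A_K(F))^{1/d}$ is concave on $P_{F^\perp}K$, with maximum $1$. If $V(t)=|\{q\gr t\}|$, then $V^{1/m}$ is concave on $[0,1]$, and hence $V(t)/(1-t)^m$ is non-decreasing. For $a>0$,
$$\binom{m+a}{m}\int q^a=\int_0^1\frac{V(t)}{(1-t)^m}\cdot\binom{m+a}{m}a\,t^{a-1}(1-t)^m\,dt.$$
The second factor is the Beta$(a,m+1)$ density, and these distributions increase stochastically with $a$. Thus the left hand side is non-decreasing in $a$. The density of $P_{F^\perp}X$ is proportional to $q^d$, so the logarithmic derivative at $a=d$ gives $\E\log q(P_{F^\perp}X)\gr-(H_n-H_d)$. The theorem follows.
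\end{proof}

The next three applications prove Theorem~\ref{th:general}.

\begin{application}[arbitrary covers]
Let $\gamma$ be Euler's constant and $\alpha_d=dH_d+\log|\Delta_d|-(1+\gamma)d$. The classical estimate $H_d-\gamma<\log(d+1)-\frac1{2(d+1)}$ shows that
$$\alpha_{d+1}-\alpha_d=H_d-\gamma-\log(d+1)+\tfrac12\log\Big(1+\frac1{d+1}\Big)<0,$$
and Stirling's formula gives $\alpha_d\to\log\sqrt{e/2\pi}$. Since $\sum_ic_id_i=sn$, Theorem~\ref{th:harmonic} yields
$$s\log\frac{|K|}{|\Delta_n|}-\sum_ic_i\log\frac{A_K(F_i)}{|\Delta_{d_i}|}\gr\sum_ic_i\alpha_{d_i}-s\alpha_n\gr(\bar c-s)\alpha_n\gr(\bar c-s)\log\sqrt{e/2\pi}.$$
This is \eqref{eq:general}.
\end{application}

\begin{application}[coordinate covers]\label{app:coordinate}
Here we use Steiner symmetrization, as Meyer did in \cite{Meyer}. Let $F$ be a coordinate subspace. Symmetrization in the direction $e_j$ does not decrease $A_K(F)$. Indeed, if $e_j\in F$ then the sections parallel to $F$ keep their volumes. If $e_j\perp F$ then the symmetral contains $P_{e_j^\perp}K$, which contains a translate of each such section. After symmetrizing in the directions $e_1,\ldots,e_n$ we obtain an origin-symmetric body $K^*$ with $|K^*|=|K|$ and $|K^*\cap F|=A_{K^*}(F)\gr A_K(F)$. Theorem~\ref{th:L} for $K^*$ gives
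\begin{equation}\label{eq:coordinate}(n!\,|K|)^s\gr\prod_i\big(d_i!\,A_K(F_i)\big)^{c_i}.\end{equation}
\end{application}

\begin{application}[faces of a simplex]
Put $N=n+1$, realize $\Delta_n$ as ${\rm conv}\{e_1,\ldots,e_N\}$, and identify $\R^n$ with $(1,\ldots,1)^\perp\subset\R^N$. Let $F_i={\rm span}\{e_j-e_l:j,l\in\sigma_i\}$, where $\sigma_i\subset\{1,\ldots,N\}$. For $j\ne l$, the $(j,l)$ entry of the matrix identity $\sum_ic_iP_i=sI_n$ says that
$$\sum_{i:\,j,l\in\sigma_i}\frac{Nc_i}{|\sigma_i|}=s.$$
Fix $j$ and map the vectors $e_l-e_j$, $l\ne j$, linearly to an orthonormal basis. The subspaces $F_i$ with $j\in\sigma_i$ then become an $s$-uniform coordinate cover with weights $Nc_i/|\sigma_i|$. The map preserves ratios of volumes of parallel sets, so \eqref{eq:coordinate} becomes
$$\left(\frac{|K|}{|\Delta_n|}\right)^s\gr\prod_{i:\,j\in\sigma_i}\left(\frac{A_K(F_i)}{|\Delta_{d_i}|}\right)^{Nc_i/|\sigma_i|}.$$
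The geometric mean of these $N$ inequalities is \eqref{eq:general} with $\vartheta=1$. For $K=\Delta_n$ we have $A_K(F_i)\gr|\Delta_{d_i}|$, so equality holds. By symmetry the faces of any fixed dimension $1\ls d\ls n-1$ form a uniform cover, so $\vartheta$ cannot be taken larger than $1$.
\end{application}

\section{The deficit in the Brascamp--Lieb inequality}\label{sec:deficit}

For $0\ls p\ls\frac12$ let
$$\phi_p(t)=\frac{t_+}{1-p}+\frac{t_-}{p},$$
where $\phi_0(t)=t$ for $t\gr0$ and $\phi_0(t)=\infty$ for $t<0$. Let $\xi$ be a standard exponential variable. Then $g_p=e^{-\phi_p}\ls1$ is the density of the variable $U_p$ which equals $(1-p)\xi$ with probability $1-p$ and $-p\xi$ with probability $p$.

We say that a real random variable $W$ with a density has {\it type} $p$ if $\E W_+=(1-p)^2$ and $\E W_-=p^2$. For example, $U_p$ has type $p$. If $W$ has type $p$ then $\E W=1-2p$ and $\E\phi_p(W)=1$. Hence $1-h(W)\gr0$ is the relative entropy of $W$ with respect to $U_p$. By scaling, every integrable $W$ with a density satisfies
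\begin{equation}\label{eq:maxent}h(W)\ls1+2\log\big(\sqrt{\E W_+}+\sqrt{\E W_-}\big).\end{equation}

A {\it system} in $\R^k$, $k\gr2$, consists of the following data.
\begin{itemize}
\item A random vector $X$ with density $f=e^{-\ell}{\bf 1}_M$, where $M$ is convex and $\ell$ is an affine function.
\item Unit vectors $v_i$ and weights $c_i>0$ with $I_k=\sum_ic_iv_i\otimes v_i$.
\item Affine functions $w_i$ with $\nabla w_i=a_iv_i$, $1\ls a_i\ls2$, such that $W_i=w_i(X)$ has some type $p_i$.
\end{itemize}
Given a system, we put $m_i=1-2p_i$, $\kappa_{ij}=\langle v_i,v_j\rangle$ and
$$\Psi=\sum_ic_i(1-\log a_i)-h(X),\qquad L=\sum_ic_ip_i,\qquad\Gamma=\sum_{i,j}c_ic_j\kappa_{ij}^2(1-\kappa_{ij}^2).$$
We call $\Psi$ the {\it deficit}. With $X_i=\langle X,v_i\rangle$ and $\delta_i=1-h(W_i)\gr0$ we have
\begin{equation}\label{eq:split}\Psi=\Big(\sum_ic_ih(X_i)-h(X)\Big)+\sum_ic_i\delta_i,\end{equation}
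and both terms are non-negative. We shall often use that $\sum_ic_i=k$, that $\sum_jc_j\kappa_{ij}^2=1$, and that $|\sum_ic_iy_iv_i|^2\ls\sum_ic_iy_i^2$ for all real $y_i$.

The first lemma starts from the heat flow proof of \eqref{eq:EBL} in \cite{CC}.

\begin{lemma}\label{lem:heat}
{\rm(i)} Every system satisfies $\Gamma\ls C\Psi$.

{\rm(ii)} For $0<\varepsilon\ls\frac12$ there are $p_*,C_\varepsilon>0$, depending only on $\varepsilon$, such that every system with all $a_i=1$ satisfies
$$\sum_{i:\,p_i\ls p_*}\ \sum_{j:\,p_j\gr\varepsilon}c_ic_j\kappa_{ij}^2\ls C_\varepsilon\Psi.$$
\end{lemma}

\begin{proof}
Let $U$ be a real log-concave variable, $Z_0$ an independent standard normal variable, and $t>0$. The logarithmic derivative $\rho$ of the density of $U+\sqrt tZ_0$ satisfies $-1/t\ls\rho'\ls0$. If $\He_l$ are the orthonormal Hermite polynomials, put
$$\rho^{[l]}(x)=\E\big[\rho(x+\sqrt tZ_0)\He_l(Z_0)\big].$$
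For $l\gr1$, integration by parts gives $\rho^{[l]}(x)=\sqrt{t/l}\,\E[\rho'(x+\sqrt tZ_0)\He_{l-1}(Z_0)]$. Define
$${\cal I}_t(U)=-t^{-1/2}\,\E\rho^{[1]}(U),\qquad\Theta_t(U)=\E\rho^{[3]}(U)^2.$$
The first quantity is the Fisher information of $U+\sqrt tZ_0$. Both are invariant under translations of $U$ and bounded by $1/t$. Both are continuous under convergence in distribution of log-concave variables, because $\rho'$ then converges boundedly and locally uniformly.

Let $Y=X+\sqrt tZ$, where $Z$ is an independent standard Gaussian vector, and let $Y_i=\langle Y,v_i\rangle$. Let $\rho_Y$ be the gradient of the logarithm of the density of $Y$, evaluated at $Y$, and let $\rho_i$ be the function $\rho$ associated with $X_i$. Put
$${\cal E}(t)=\E|\rho_Y|^2-\sum_ic_i\E\rho_i(Y_i)^2.$$
By de Bruijn's identity, $-{\cal E}(t)/2$ is the derivative of $\sum_ic_ih(Y_i)-h(Y)$. The latter quantity is non-negative and tends to the first term of \eqref{eq:split} as $t\to0$. Therefore
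\begin{equation}\label{eq:int}\int_0^\infty{\cal E}(t)\,dt\ls2\Psi.\end{equation}
We have $\rho_i(Y_i)=\E[\langle\rho_Y,v_i\rangle\mid Y_i]$. So, expanding $\E|\rho_Y-\sum_ic_i\rho_i(Y_i)v_i|^2\gr0$, we get
$${\cal E}(t)\gr\sum_ic_i\E\rho_i(Y_i)^2-\E\Big|\sum_ic_i\rho_i(Y_i)v_i\Big|^2
=\sum_{l\gr0}\E\Big[\sum_ic_iy_{il}^2-\sum_{i,j}c_ic_j\kappa_{ij}^{l+1}y_{il}y_{jl}\Big],$$
where $y_{il}=\rho_i^{[l]}(X_i)$. The equality follows by conditioning on $X$, since $\E[\He_l(\langle Z,v_i\rangle)\He_{l'}(\langle Z,v_j\rangle)]$ equals $\kappa_{ij}^l$ for $l=l'$ and $0$ otherwise.

The bracket is non-negative for $l=0$. For $l\gr1$ it is at least $\sum_ic_iy_{il}^2(1-\sum_jc_j|\kappa_{ij}|^{l+1})\gr0$. For $l=1$ it equals $\frac12\sum_{i,j}c_ic_j\kappa_{ij}^2(y_{i1}-y_{j1})^2$. Put $\gamma_i=1-\sum_jc_j\kappa_{ij}^4\in[0,1]$, so that $\Gamma=\sum_ic_i\gamma_i$. Keeping the terms $l=1,3$ and using Jensen's inequality, we obtain
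\begin{equation}\label{eq:E}
{\cal E}(t)\gr\frac t2\sum_{i,j}c_ic_j\kappa_{ij}^2\big({\cal I}_t(X_i)-{\cal I}_t(X_j)\big)^2+\sum_ic_i\gamma_i\Theta_t(X_i).
\end{equation}

The variable $X_i$ is a translate of $W_i/a_i$. By Pinsker's inequality, the total variation distance between $W_i$ and $U_{p_i}$ is at most $\sqrt{\delta_i}$. Also, the family of laws of $U_p/a$, with $0\ls p\ls\frac12$ and $1\ls a\ls2$, is compact. Hence, on any fixed interval $[t_0,2t_0]$, the averages of ${\cal I}_t$ and $\Theta_t$ at $X_i$ differ from those at $U_{p_i}/a_i$ by a quantity which tends to $0$ with $\delta_i$, uniformly over all systems.

(i) We have $\Theta_t(U_p/a)>0$. Otherwise the analytic function $\rho^{[3]}$ would vanish identically. It is a multiple of the second derivative of a Gaussian convolution of the bounded function $\rho'$, so $\rho'$ would be constant. Then $U_p/a+\sqrt tZ_0$ would be Gaussian, whereas it has an exponential tail. By compactness there is an absolute $\delta_*>0$ such that $\int_1^2\Theta_t(X_i)\,dt\gr\delta_*$ whenever $\delta_i\ls\delta_*$. By \eqref{eq:int} and \eqref{eq:E}, these indices contribute at most $2\Psi/\delta_*$ to $\sum_ic_i\gamma_i$. By \eqref{eq:split}, the others have total weight at most $\Psi/\delta_*$.

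(ii) For $p\gr\varepsilon$ we have ${\cal I}_t(U_p)\ls\int(\phi_p')^2g_p=\frac1{p(1-p)}\ls2/\varepsilon$. If $q$ is the density of $U_0+\sqrt tZ_0$, then the Cauchy--Schwarz inequality gives ${\cal I}_t(U_0)\gr q(0)^2/\int_{-\infty}^0q$, which tends to $\infty$ as $t\to0$. Choose $t_0$ with ${\cal I}_t(U_0)\gr2/\varepsilon+3$ for $t\ls2t_0$. There is then $p_*>0$ such that the average of ${\cal I}_t(X_i)-{\cal I}_t(X_j)$ over $[t_0,2t_0]$ is at least $1$ whenever $p_i,\delta_i,\delta_j\ls p_*$ and $p_j\gr\varepsilon$. By \eqref{eq:int} and \eqref{eq:E}, such pairs contribute at most $4\Psi/t_0^2$ to the sum in (ii). The pairs with $\delta_i>p_*$ or $\delta_j>p_*$ contribute at most $2\Psi/p_*$.
\end{proof}

\begin{lemma}\label{lem:linear}
Every system with $\Psi\ls1$ satisfies:

{\rm(i)} $C^{-1}\ls\E|\langle X-\E X,\theta\rangle|\ls C$ for all unit vectors $\theta$;

{\rm(ii)} $\big|\sum_ic_im_i\nabla w_i-\nabla\ell\big|^2\ls C(\Psi+L)$.
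\end{lemma}

\begin{proof}
Put $\varphi=\sum_ic_i(\phi_{p_i}(w_i)-\log a_i)$ and $R=\varphi(X)-\ell(X)$. Then $\E R=\Psi$, and $\E e^{-R}=\int_Me^{-\varphi}\ls1$ by \eqref{eq:BL}. Since $e^{-x}-1+x\gr C^{-1}\min(x^2,|x|)$, every variable $R'$ with $\E e^{-R'}\ls1$ and $\E R'\ls2$ satisfies $\E|R'|\ls C\sqrt{\E R'}$. In particular, $\E|R|\ls C\sqrt\Psi$.

Suppose that functions $\chi_i$ satisfy $\E\chi_i(W_i)=0$ and $\E e^{\lambda\chi_i(U_{p_i})}\ls e^{\lambda^2y_i}$ for $0\ls\lambda\ls\frac14$, where $y_i\gr0$. Put $Q=\sum_ic_i\chi_i(W_i)$ and $y=\sum_ic_iy_i$. We claim that
\begin{equation}\label{eq:Q}\E|Q|\ls C\sqrt{\Psi+y}.\end{equation}
Indeed, take $\lambda=\min(\frac14,y^{-1/2})$ and $R'=R-\lambda Q+\lambda^2y$. Then $\E R'=\Psi+\lambda^2y\ls2$, and $\E e^{-R'}\ls1$ by \eqref{eq:BL}. Hence $\lambda\E|Q|\ls\E|R|+\E|R'|+\lambda^2y\ls C\sqrt{\Psi+\lambda^2y}$, which gives \eqref{eq:Q}.

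(i) Take $\chi_i(t)=\langle v_i,\theta\rangle(t-m_i)/a_i$ and $y_i=C\langle v_i,\theta\rangle^2$. Then $Q=\langle X-\E X,\theta\rangle$, and \eqref{eq:Q} gives the upper bound.

For the lower bound put $\nu_i=1-\langle v_i,\theta\rangle^2$. The normalized projections of the $v_i$ onto $\theta^\perp$, with weights $c_i\nu_i$, decompose the identity of $\theta^\perp$; indices with $\nu_i=0$ are omitted. Since $g_{p_i}^{c_i}\ls g_{p_i}^{c_i\nu_i}$, \eqref{eq:BL} shows that the integral of $e^{-\varphi}$ over any hyperplane parallel to $\theta^\perp$ is at most
$$\prod_ia_i^{c_i(1-\nu_i)}\nu_i^{-c_i\nu_i/2}\ls2\sqrt e.$$
Here we used $\sum_ic_i(1-\nu_i)=1$ and $-\nu\log\nu\ls1-\nu$. With $z=\E|\langle X-\E X,\theta\rangle|$, Jensen's inequality now gives
$$\log(4\sqrt e\,z)\gr\log\int e^{-\varphi(x)-|\langle x-\E X,\theta\rangle|/z}\,dx\gr h(X)-\E\varphi(X)-1\gr-2.$$

(ii) Put $\psi_i(t)=\phi_{p_i}(t)-m_it$, with $\psi_i=0$ if $p_i=0$. The variable $\psi_i(U_{p_i})$ equals $p_i(3-2p_i)\xi$ with probability $1-p_i$ and $(1+p_i-2p_i^2)\xi$ with probability $p_i$. Its mean is $\E\psi_i(W_i)$, because $\psi_i$ is a linear combination of $t_+$ and $t_-$. So \eqref{eq:Q} applies to $\chi_i=\psi_i-\E\psi_i(W_i)$ with $y_i=Cp_i$. If $\zeta=\sum_ic_im_i\nabla w_i-\nabla\ell$, then $R-Q=\langle X-\E X,\zeta\rangle+\Psi$. By (i),
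$$|\zeta|\ls C(\E|R|+\E|Q|+\Psi)\ls C\sqrt{\Psi+L}.\qedhere$$
\end{proof}

The last two lemmas bound $L$. Both depend on the fact that $\log f$ is affine on $M$. The first is a rough bound which allows a deficit of constant size.

\begin{lemma}\label{lem:rough}
Consider the systems in $\R^k$ for which $\ell$ is constant, all $a_i=1$ and $\Psi\ls1$. Uniformly over these systems, $L=o(k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon\ls\frac12$ and put $B=\sum_{p_j\gr\varepsilon}c_jv_j\otimes v_j$ and $b={\rm tr}\,B$. Since $L\ls\varepsilon k+b$, it suffices to obtain a contradiction from $b\gr\varepsilon k$ when $k$ is large in terms of $\varepsilon$. We shall construct a small perturbation of $X$ which has much larger entropy but almost the same marginals.

We have $0\ls B\ls I_k$, so Lemma~\ref{lem:heat}(ii) gives
\begin{equation}\label{eq:B}\sum_{p_i\ls p_*}c_i|Bv_i|^2\ls\sum_{p_i\ls p_*}c_i\langle Bv_i,v_i\rangle\ls C_\varepsilon.\end{equation}
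We may assume that $\E X=0$. Put $\eta=k^{-3/4}$ and $m=\lfloor\eta b\rfloor$, and note that $m\to\infty$. Let $\omega$ be independent of $X$ and uniform on $\{j/b:j\in{\mathbb Z},\ |j|\ls m\}$, and let $X'=X+\omega BX$.

{\it Upper bound for $h(X')$.} We have $w_i(X')=W_i+\omega D_i$, where $D_i=\langle X,Bv_i\rangle$. The identity $(w+d)_\pm+(w-d)_\pm=2w_\pm+(|d|-|w|)_+$ and the symmetry of $\omega$ give
$$\E\,w_i(X')_\pm\ls\E(W_i)_\pm+e_i,\qquad\hbox{where }e_i=\E(\eta|D_i|-|W_i|)_+.$$
By Lemma~\ref{lem:linear}(i) and log-concavity, the density of $W_i$ is bounded by $C$, and $\PP(|D_i|>t|Bv_i|)\ls Ce^{-t/C}$ for $t>0$. Taking $\lambda_i=C_1\eta|Bv_i|\log k$, with a large absolute constant $C_1$, we get
$$e_i\ls\lambda_i\PP(|W_i|\ls\lambda_i)+\E(\eta|D_i|-\lambda_i)_+\ls C\eta^2|Bv_i|^2\log^2k+k^{-4}.$$
By \eqref{eq:maxent},
$$h(w_i(X'))\ls1+2\log\Big(\sqrt{(1-p_i)^2+e_i}+\sqrt{p_i^2+e_i}\Big)\ls1+4\min(\sqrt{e_i},e_i/p_i).$$
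We use the first term of the minimum when $p_i\ls p_*$ and the second otherwise. From \eqref{eq:EBL}, \eqref{eq:B} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:upper}
h(X')\ls k+C\eta\sqrt{C_\varepsilon k}\,\log k+\frac Ck+\frac{C}{p_*}\big(k\eta^2\log^2k+k^{-3}\big)=k+o(1).
\end{equation}

{\it Lower bound for $h(X')$.} The vector $X$ is uniform on $M$, and $\log|M|=k-\Psi\gr k-1$. For $|j|\ls m$ put $M_j=(I_k+\frac jbB)M$. Then $\log|M_j|=\log|M|+j+O(k\eta^2)$, and $k\eta^2\to0$. The density of $X'$ is $f'=\frac1{2m+1}\sum_l{\bf 1}_{M_l}/|M_l|$. Hence
$$\frac1{|M_j|}\int_{M_j}\sqrt{|M_j|f'}\ls\frac1{\sqrt{2m+1}}\sum_l\frac{|M_j\cap M_l|}{\sqrt{|M_j||M_l|}}\ls\frac C{\sqrt{2m+1}}\sum_le^{-|j-l|/2}\ls\frac C{\sqrt{2m+1}}.$$
By Jensen's inequality, the mean of $-\log f'$ over $M_j$ is at least $\log|M_j|+\log(2m+1)-C$. Averaging over $j$, we find $h(X')\gr k+\log(2m+1)-C$. This contradicts \eqref{eq:upper} for large $k$.
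\end{proof}

When the deficit is small, the bound for $L$ is linear in it. To see this we choose a random basis among the $v_i$, with the Cauchy--Binet weights which also appear in Barthe's proof of the rank one inequality \cite{Barthe}.

\begin{lemma}\label{lem:fine}
For every system and every $\lambda\in\R$,
$$1-e^{-L/4}\ls C\Big(\Psi+\sum_ic_i(\log a_i-\lambda)^2\Big).$$
\end{lemma}

\begin{proof}
First let $\sigma$ be a set of $k$ indices such that $(v_j)_{j\in\sigma}$ is a basis. The function
$$G=|\det(\nabla w_j)_{j\in\sigma}|\prod_{j\in\sigma}g_{p_j}(w_j)$$
is a probability density. Under $G$ the $w_j$, $j\in\sigma$, are independent and distributed as $U_{p_j}$. On $\{G>0\}$ define $R=-\ell-\log G$, and put
$$\Psi_\sigma=\E R(X)=k-\log|\det(\nabla w_j)_{j\in\sigma}|-h(X).$$
This is the relative entropy of $f$ with respect to $G$, so $\int(\sqrt f-\sqrt G)^2\ls\Psi_\sigma$. At each point of $\{G>0\}$, $f$ is either $Ge^R$ or $0$. In both cases $(\sqrt f-\sqrt G)^2\gr C^{-1}G(1-\cos R)$. Thus
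$$1-\Big|\int e^{{\rm i}R}G\Big|\ls C\Psi_\sigma.$$
Up to an additive constant, $R=\sum_{j\in\sigma}(\phi_{p_j}(w_j)-z_jw_j)$ for some real numbers $z_j$. So $|\int e^{{\rm i}R}G|$ is the product of the moduli of the numbers
$$\frac{1-p_j}{1-{\rm i}\beta_j'}+\frac{p_j}{1-{\rm i}\beta_j''},\qquad\hbox{where }\beta_j'=1-z_j(1-p_j),\quad\beta_j''=1+z_jp_j.$$
Since $p_j\beta_j'+(1-p_j)\beta_j''=1$, one of $\beta_j',\beta_j''$ is at least $1$. Hence the $j$-th modulus is at most $1-p_j(1-1/\sqrt2)\ls1-p_j/4$, and
\begin{equation}\label{eq:basis}1-\prod_{j\in\sigma}(1-p_j/4)\ls C\Psi_\sigma.\end{equation}

Now choose $\sigma$ with probability $\det\big((v_j)_{j\in\sigma}\big)^2\prod_{j\in\sigma}c_j$. By the Cauchy--Binet formula these numbers add up to $1$ and, more generally,
$$\E\prod_{j\in\sigma}(1+y_j)=\det\Big(I_k+\sum_ic_iy_iv_i\otimes v_i\Big).$$
It follows that $\E\prod_{j\in\sigma}(1-p_j/4)\ls e^{-L/4}$, that $\PP(i\in\sigma)=c_i$, and that $\PP(i,j\in\sigma)=c_ic_j(1-\kappa_{ij}^2)$ for $i\ne j$. Therefore $\Gamma_\sigma=\sum_{i\ne j\in\sigma}\kappa_{ij}^2$ has mean $\Gamma$. Also
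$$Y=\sum_{j\in\sigma}\log a_j-\sum_ic_i\log a_i$$
has mean $0$. Since $|\sigma|=k$ and the events $\{i\in\sigma\}$ are negatively correlated with covariances $-c_ic_j\kappa_{ij}^2$, we have, with $y_i=\log a_i-\lambda$,
$$\E Y^2=\sum_ic_iy_i^2-\Big\|\sum_ic_iy_iv_i\otimes v_i\Big\|_{\rm HS}^2\ls V:=\sum_ic_iy_i^2.$$

Let ${\cal G}$ be the event $\{\Gamma_\sigma\ls\frac14\}$, so that $\PP({\cal G}^c)\ls4\Gamma$. On ${\cal G}$, the Gram matrix of $(v_j)_{j\in\sigma}$ is $I_k$ plus a traceless matrix of Hilbert--Schmidt norm $\sqrt{\Gamma_\sigma}\ls\frac12$. Since $\log(1+x)\gr x-x^2$ for $|x|\ls\frac12$, its determinant is at least $e^{-\Gamma_\sigma}$. Thus $\Psi_\sigma\ls\Psi+\Gamma_\sigma/2-Y$ on ${\cal G}$, and
$$\E[\Psi_\sigma{\bf 1}_{\cal G}]\ls\Psi+\Gamma/2+\E[Y{\bf 1}_{{\cal G}^c}]\ls\Psi+\Gamma/2+2\sqrt{\Gamma V}.$$
Averaging \eqref{eq:basis} over ${\cal G}$ gives
$$1-e^{-L/4}\ls\PP({\cal G}^c)+C\,\E[\Psi_\sigma{\bf 1}_{\cal G}]\ls C(\Psi+\Gamma+V).$$
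Lemma~\ref{lem:heat}(i) completes the proof.
\end{proof}

\section{Dual Loomis--Whitney inequality for maximal sections}\label{sec:main}

In this section $N=n+1$ and $\beta_n=n^{n/2}/N^{(n-1)/2}$. A regular simplex of height $1$ has volume $\beta_n/n!$, and the constant in \eqref{eq:main} is $n!/(n^n\beta_n)$. For a convex body $K$ and $X$ uniform on $K$, define
$$\omega_K(u)=N\min_{t\in\R}\Big(\sqrt{\E(\langle X,u\rangle-t)_+}+\sqrt{\E(\langle X,u\rangle-t)_-}\Big)^2.$$
This function is continuous, even, $1$-homogeneous and positive for $u\ne0$. It is unchanged by translations of $K$, and $\omega_{SK}(u)=\omega_K(S^*u)$ for $S\in GL(n)$.

\begin{lemma}\label{lem:omega}
For every unit vector $u$ we have $\omega_K(u)\ls n|K|/A_K(u^\perp)$.
\end{lemma}

\begin{proof}
Put $a=A_K(u^\perp)/|K|$, and choose $t$ so that the density $g$ of $W=\langle X,u\rangle-t$ satisfies $g(0)=a$. Let $q=\PP(W>0)$. If $q>0$, the function $\bar g(x)=a(1-\frac{ax}{nq})_+^{n-1}$ has the same value at $0$ and the same integral over $[0,\infty)$ as $g$. Since $g^{1/(n-1)}$ is concave on its support, $g-\bar g$ is first non-negative and then non-positive on $[0,\infty)$. Hence $\E W_+\ls\int_0^\infty x\bar g(x)\,dx=nq^2/(Na)$, which is trivial if $q=0$. In the same way $\E W_-\ls n(1-q)^2/(Na)$. Adding the square roots gives the result.
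\end{proof}

The main step is the following volume bound.

\begin{proposition}\label{prop:volume}
There is an absolute constant $n_0$ with the following property. Let $n\gr n_0$, let $u_1,\ldots,u_r$ be unit vectors satisfying \eqref{eq:John}, and let $K$ be a convex body with $\omega_K(u_i)=1$ for all $i$. Then $n!|K|\ls\beta_n$. If equality holds, then $K$ is a regular simplex and the $\pm u_i$ are the unit normals of its facets.
\end{proposition}

\begin{proof}
Assume that $n!|K|\gr\beta_n$. We show that, for large $n$, $K$ is a simplex as described and $n!|K|=\beta_n$. All estimates are uniform in $K$, $u_i$ and $c_i$.

After changing the signs of some $u_i$, there are affine functions $w_i(x)=\langle x,u_i\rangle+b_i$ such that $Nw_i(X)$ has some type $p_i$. Translating $K$, we may assume that $\sum_ic_ib_iu_i=0$. Put
$$m_i=1-2p_i,\qquad L_0=\sum_ic_ip_i,\qquad\mu=N\E X,\qquad\tau^2=\sum_ic_ib_i^2.$$
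From $m_i=\langle\mu,u_i\rangle+Nb_i$ we get $\mu=\sum_ic_im_iu_i$ and $N^2\tau^2=\sum_ic_im_i^2-|\mu|^2$. Hence
\begin{equation}\label{eq:tau}n-4L_0-|\mu|^2\ls N^2\tau^2\ls n.\end{equation}

{\it Step 1: the body.} The vector $NX$ and the functions $\langle x,u_i\rangle+Nb_i$ form a system in $\R^n$ with $\ell$ constant and all $a_i=1$. Since $n!\ls e\,n^{n+1/2}e^{-n}$, its deficit is
$$n-\log(N^n|K|)\ls n-n\log N+\log n!-\log\beta_n\ls1-\frac N2\log\frac Nn\ls1.$$
Lemma~\ref{lem:rough} gives $L_0=o(n)$, and then Lemma~\ref{lem:linear}(ii) gives $|\mu|^2=o(n)$. So $N^2\tau^2=n-o(n)$, and the numbers $x_i=b_i^2/\tau^2$ satisfy
$$x_i\ls\frac{(1+|\mu|)^2}{N^2\tau^2}=o(1).$$
We may therefore assume that $\tau>0$ and that all $x_i\ls1$. Note that $\sum_ic_ix_i=1$.

{\it Step 2: the cone.} Let $T$ be independent of $X$, with density $t^ne^{-t}/n!$ on $(0,\infty)$, so that $\E T=N$. The vector $\widetilde X=T(X,\tau)\in\R^n\times\R$ has density $e^{-t/\tau}/(\tau n!|K|)$ at the points $(y,t)$ of the cone over $K\times\{\tau\}$. Thus
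$$h(\widetilde X)=N+\log(\tau n!|K|).$$
Put $\widetilde w_i(y,t)=\langle y,u_i\rangle+b_it/\tau$. Then $\widetilde w_i(\widetilde X)=Tw_i(X)$ has type $p_i$. Write $\nabla\widetilde w_i=(u_i,b_i/\tau)=a_iv_i$, where $a_i=\sqrt{1+x_i}$, and put $\widetilde c_i=c_i(1+x_i)$. By our choice of the origin and of $\tau$, we have $\sum_i\widetilde c_iv_i\otimes v_i=I_N$. We have obtained a system in $\R^N$, with $L=\sum_i\widetilde c_ip_i\gr L_0$ and with deficit
$$\Psi=-\frac12\sum_ic_i(1+x_i)\log(1+x_i)-\log(\tau n!|K|).$$
The second derivative of $(1+x)\log(1+x)$ is at least $\frac12$ on $[0,1]$, and the weighted mean of the $x_i$ is $1/n$. Therefore
\begin{equation}\label{eq:J}
J:=\frac12\sum_ic_i(1+x_i)\log(1+x_i)-\frac N2\log\frac Nn\gr\frac18\sum_ic_i\Big(x_i-\frac1n\Big)^2.
\end{equation}
Let $\Upsilon=\Psi+J\gr0$. The definitions give
\begin{equation}\label{eq:identity}\Upsilon=\log\frac{\beta_n}{n!|K|}+\frac12\log\frac n{N^2\tau^2}.\end{equation}
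The first term is non-positive. So, by \eqref{eq:tau} and Step 1, for large $n$ we have
\begin{equation}\label{eq:loss}\Upsilon\ls\frac{4L_0+|\mu|^2}{n}=o(1).\end{equation}

{\it Step 3: the deficit exceeds the loss.} Take $\lambda=\frac12\log(N/n)$. Then $|\log a_i-\lambda|\ls\frac12|x_i-1/n|$, and \eqref{eq:J} gives $\sum_i\widetilde c_i(\log a_i-\lambda)^2\ls4J$. By Lemma~\ref{lem:fine}, $1-e^{-L/4}\ls C\Upsilon$. Since $\Upsilon=o(1)$, it follows that
$$L_0\ls L\ls C\Upsilon.$$
The gradient of $\ell$ is $(0,1/\tau)$. Hence the first $n$ coordinates in Lemma~\ref{lem:linear}(ii) give
$$\Big|\frac Nn\,\mu+\sum_ic_i\Big(x_i-\frac1n\Big)m_iu_i\Big|^2=\Big|\sum_i\widetilde c_im_iu_i\Big|^2\ls C\Upsilon.$$
By \eqref{eq:J}, the squared norm of the sum on the left is at most $8J$. Thus $|\mu|^2\ls C\Upsilon$. Now \eqref{eq:loss} yields $\Upsilon\ls C\Upsilon/n$, and therefore $\Upsilon=0$ for large $n$.

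It follows that all $p_i=0$, that $\mu=0$ and that $\Psi=0$. Hence $b_i=1/N$ and $N\tau=\sqrt n$, and \eqref{eq:identity} gives $n!|K|=\beta_n$. By Lemma~\ref{lem:heat}(i), $\Gamma=0$. So any two of the vectors $(u_i,1/\sqrt n)$ are equal or orthogonal. These vectors span $\R^N$, so there are exactly $N$ distinct $u_i$, with pairwise inner products $-1/n$. The set $\{x:w_i(x)\gr0\hbox{ for all }i\}$ is then a regular simplex with inradius $1/N$ and volume $\beta_n/n!$. It contains $K$, because all $p_i=0$. Hence it is equal to $K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:position}]
Choose $S\in GL(n)$ so that, for $K'=SK$, the Euclidean unit ball is the ellipsoid of minimal volume containing the compact symmetric set $\{u:\omega_{K'}(u)=1\}$. Then
\begin{equation}\label{eq:position}\omega_{K'}(u)\gr|u|\qquad\hbox{for all }u.\end{equation}
By John's theorem, there are unit vectors with $\omega_{K'}=1$ which decompose the identity. Proposition~\ref{prop:volume} gives $n!|K'|\ls\beta_n$. By Lemma~\ref{lem:omega} and \eqref{eq:position}, every unit vector $u$ satisfies
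$$A_{K'}(u^\perp)^n\ls n^n|K'|^n\ls\frac{n^n\beta_n}{n!}|K'|^{n-1}=\frac{|\Delta_{n-1}|^n}{|\Delta_n|^{n-1}}|K'|^{n-1}.$$
After a dilation, this proves Theorem~\ref{th:position}.

Now let $u_1,\ldots,u_r$ be any unit vectors satisfying \eqref{eq:John}, and put $R=(S^*)^{-1}$. By the spectral theorem and the concavity of the logarithm, $\log|Ru_i|^2\gr\langle\log(R^*R)u_i,u_i\rangle$. Summing with the weights $c_i$, we get
\begin{equation}\label{eq:det}\prod_i|Ru_i|^{c_i}\gr|\det R|,\end{equation}
with equality only if every $u_i$ is an eigenvector of $R^*R$. Also $\omega_K(u_i)=\omega_{K'}(Ru_i)\gr|Ru_i|$. Therefore
\begin{equation}\label{eq:chain}
n!|K|=n!|K'|\,|\det R|\ls\beta_n\prod_i|Ru_i|^{c_i}\ls\beta_n\prod_i\omega_K(u_i)^{c_i}\ls\beta_n\prod_i\left(\frac{n|K|}{A_K(u_i^\perp)}\right)^{c_i}.
\end{equation}
Since $\sum_ic_i=n$, this is \eqref{eq:main}.

Suppose that equality holds, and write $R=O(R^*R)^{1/2}$ with $O$ orthogonal. Then $n!|K'|=\beta_n$, each $u_i$ is an eigenvector of $R^*R$, and $\omega_{K'}(Ou_i)=1$. By Proposition~\ref{prop:volume}, $K'$ is a regular simplex with facet normals $\pm Ou_i$. No two of these are orthogonal, so all the $u_i$ have the same eigenvalue. Hence $S$ is a multiple of $O$, and $K$ is a regular simplex with facet normals $\pm u_i$. Conversely, for such a simplex $A_K(u_i^\perp)$ is at least the volume of a facet, which forces equality in \eqref{eq:main}.
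\end{proof}

\begin{application}[isotropic measures]
Let $\nu$ be a Borel measure on $S^{n-1}$ with $\int u\otimes u\,d\nu(u)=I_n$. The proof of \eqref{eq:det} gives $\int\log|Ru|\,d\nu(u)\gr\log|\det R|$. So \eqref{eq:chain} remains valid with integrals in place of sums. For $n\gr n_0$ and every convex body $K$ in $\R^n$ we obtain
$$|K|^{n-1}\gr\frac{n!}{n^n}\,\frac{(n+1)^{(n-1)/2}}{n^{n/2}}\exp\left(\int_{S^{n-1}}\log A_K(u^\perp)\,d\nu(u)\right).$$
This is the sharp counterpart, for maximal sections, of the continuous inequality of Li and Huang \cite{LH}.
\end{application}

\footnotesize
\medskip

\noindent{\bf Keywords:} Maximal sections, dual Loomis--Whitney inequality, uniform covers, Brascamp--Lieb inequality, regular simplex.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A40; Secondary 52A20, 52A23, 94A17.

\end{document}
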